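\documentclass[12pt,fleqn]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\cpsi}{\check{\psi}}
\newcommand{\vp}{\varphi}
\newcommand{\cvp}{\check{\varphi}}
\newcommand{\cJ}{\check{J}}
\newcommand{\ck}{\check{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{On the ratio of Christoffel functions at the endpoints of a random walk measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The strong ratio limit property of a discrete-time birth-death process is
governed by a ratio of moments of its random walk measure, and asymptotic
aperiodicity of the normalized process by a ratio of Christoffel functions.
Van Doorn and Szwarc proved that the two ratios have the same limit if the
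recurrence coefficients have bounded variation and the density is of power type
at both endpoints. We remove these conditions. It suffices that the derivative of
the reflected measure with respect to the measure itself has a limit at the
right endpoint. We also verify their conjecture under conditions at the right
endpoint alone, which allow arbitrarily fast decay. In the first result the
derivative cannot be replaced by the ratio of the two tails. Indeed, two random
walk measures may coincide near both endpoints while only one of the processes
is asymptotically aperiodic.

\section{Introduction}

Let $\mathcal{X}$ be a discrete-time birth-death process on $\{0,1,\dots\}$,
which moves from $j$ to $j+1$, $j$ and $j-1$ with probabilities $p_j$, $r_j$ and
$q_j$. Here $p_j>0$, $q_{j+1}>0$, $r_j\ge0$, $q_0=0$ and $p_j+q_j+r_j=1$. Its
{\em random walk polynomials} are given by $Q_{-1}=0$, $Q_0=1$ and
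\[
xQ_n(x)=q_nQ_{n-1}(x)+r_nQ_n(x)+p_nQ_{n+1}(x),\quad n\ge0 .
\]
Put $\pi_0:=1$ and $\pi_n:=p_0\cdots p_{n-1}/(q_1\cdots q_n)$. By Karlin and
McGregor \cite{KM59} the polynomials $\vp_n:=\sqrt{\pi_n}Q_n$ are orthonormal
with respect to a probability measure $\psi$ on $[-1,1]$, the {\em random walk
measure} of $\mathcal{X}$, and the $n$-step transition probabilities are
\[
P_{ij}(n)=\pi_j\int x^nQ_i(x)Q_j(x)\psi(dx).
\]
We write $\eta:=\max\supp(\psi)$, so that $\eta>0$ and
$\supp(\psi)\subset[-\eta,\eta]$. The density of the absolutely continuous part
of $\psi$ is denoted by $\Psi'$, the reflection of $\psi$ in the origin by
$\cpsi$, and the {\em Christoffel functions} by
$\rho_n:=(\sum_{j<n}\vp_j^2)^{-1}$.

Each of the quantities
\[
C_n(\psi):=\frac{\int_{[-1,0)}(-x)^n\psi(dx)}{\int_{(0,1]}x^n\psi(dx)},\quad
M(x):=\frac{\psi([-\eta,-x])}{\psi([x,\eta])},\quad
\ell:=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}
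\]
compares $\psi$ at $-\eta$ with $\psi$ at $\eta$. Van Doorn and Schrijner
\cite{DS95} showed that $\mathcal{X}$ has the {\em strong ratio limit property},
meaning that all ratios $P_{ij}(n)/P_{kl}(n)$ converge, precisely when
$C_n(\psi)\to0$. Van Doorn and Szwarc \cite{DS19} showed that the limit
$\ell=\ell(\psi)$ always exists, and that it vanishes precisely when the
normalized version of $\mathcal{X}$ is {\em asymptotically aperiodic}. They
conjectured that
\begin{equation}\label{conj}
\lim_{n\to\infty}C_n(\psi)=\ell
\end{equation}
whenever $C_n(\psi)$ converges. The case of limit zero is equivalent to a
conjecture in \cite{DS95}. Infeld \cite[Remark 18]{I} has given the question a
probabilistic reading, but leaves it open.

The main result of \cite{DS19}, Theorem 8 there, establishes \eqref{conj} for
periodic processes, and in two situations in which both sides vanish. In the
remaining case it requires
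\begin{equation}\label{bv}
\sum_{j=1}^\infty|p_jq_{j+1}-p_{j-1}q_j|<\infty,
\end{equation}
which then makes $\psi$ regular and absolutely continuous, together with
\begin{equation}\label{power}
\Psi'(x)=(\eta-x)^\alpha(\eta+x)^\beta w(x),
\end{equation}
where $\alpha$ and $\beta$ are finite, $w$ has finite limits at $\pm\eta$, and
$w(\eta-)>0$. These conditions allow $\rho_n(\eta)$ and $\rho_n(-\eta)$ to be
evaluated separately by a theorem of Danka and Totik \cite{DT18}.

We compare the two Christoffel functions without evaluating either, and find
that for {\em every} random walk measure
\begin{equation}\label{intro}
\cpsi\le c\,\psi\mbox{ in a neighbourhood of }\eta
\quad\Longrightarrow\quad \ell\le c .
\end{equation}
Hence \eqref{conj} holds as soon as $d\cpsi/d\psi$ has a limit at $\eta$. No
bounded variation, regularity, absolute continuity or bound on the order of
vanishing is needed. Conversely, if $\ell>0$ then
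$\Psi'(-x)=(\ell+o(1))\Psi'(x)$ as $x\uparrow\eta$ outside a set of finite
logarithmic measure, again without further hypotheses. It follows, for example,
that the conjecture is true whenever $\psi$ has, near $\eta$, a density
comparable to a log-concave function.

Convergence of $d\cpsi/d\psi$ implies convergence of $M(x)$, which implies
convergence of $C_n(\psi)$. We show that only the first of these three
properties identifies $\ell$: it is possible that $M(x)\to0$ while $\ell$ is
close to one. So \eqref{conj} fails in general, and we will see that no other
formula involving only the behaviour of $\psi$ near $\pm\eta$ can replace it.

Section \ref{pre} collects the tools. Section \ref{ratio} contains the proof of
\eqref{intro}. The densities are studied in Section \ref{dens}, and the
consequences for $C_n(\psi)$ in Section \ref{mom}. The examples are constructed
in Section \ref{ex}. Our main theorem is assembled in Section \ref{res}, and
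Section \ref{conc} comments on its scope.

\section{Preliminaries}\label{pre}

\subsection{Random walk measures}

A probability measure on $[-1,1]$ with infinite support is a random walk measure
if and only if the diagonal of its Jacobi matrix is nonnegative (Whitehurst
\cite[Theorem 1.6]{W82}). From \cite[Propositions 1 and 3, Lemma 2]{DS19} we
take the relations
\begin{equation}\label{ellQ}
\ell=\lim_{n\to\infty}\frac{Q_n^2(\eta)}{Q_n^2(-\eta)}\le1
\end{equation}
and
\begin{equation}\label{chain}
\liminf_{x\uparrow\eta}M(x)\le\liminf_{n\to\infty}C_n(\psi)\le
\limsup_{n\to\infty}C_n(\psi)\le\min\Big\{\ell,\ \limsup_{x\uparrow\eta}M(x)\Big\}.
\end{equation}

The {\em normalized} version of $\mathcal{X}$ is the process whose measure is
the image of $\psi$ under $x\mapsto x/\eta$. All our hypotheses and conclusions
concerning $\psi$ are invariant under this dilation. {\em Up to and including
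Section \ref{ex} we therefore assume $\eta=1$.}

Let $J$ be the Jacobi matrix of $\psi$, with diagonal entries $r_j$ and
off-diagonal entries $a_j:=\sqrt{p_{j-1}q_j}$. With $R:=\diag(r_0,r_1,\dots)$,
the Jacobi matrix of $\cpsi$ is
\[
\cJ=J-2R\le J,
\]
and its orthonormal polynomials are $\cvp_n(x)=(-1)^n\vp_n(-x)$. A check will
always indicate that an object belongs to $\cpsi$. In particular
$\check\rho_n(1)=\rho_n(-1)$. If $J_n$ is the leading $n\times n$ block of $J$,
then $\det(x-J_n)=a_1\cdots a_n\vp_n(x)$, and likewise for $\cJ_n$. The zeros of
these polynomials lie in $(-1,1)$.

\subsection{Counting zeros}

For a polynomial $f$ with real zeros, let $N_f(t)$ be the number of zeros
exceeding $t$. If $f$ and $g$ are two such polynomials, monic and of the same
degree, then
\begin{equation}\label{count}
g(z)=f(z)\exp\int\frac{N_f(t)-N_g(t)}{z-t}\,dt,\quad z\notin\supp(N_f-N_g).
\end{equation}
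This is immediate for linear polynomials and nonreal $z$, and follows in general
by multiplication and continuity. For a real symmetric matrix $A$ let $N_A$
refer to the characteristic polynomial. Then $\int(N_A-N_{A'})=\tr(A-A')$, and
$N_A\ge N_{A'}$ if $A\ge A'$, by the minimax principle.

\begin{lemma}\label{un}
For $z\ge1$ the ratio $u_n(z):=\cvp_n(z)/\vp_n(z)$ is nondecreasing in $n$ and
nonincreasing in $z$. The numbers $u_n:=u_n(1)\ge1$ tend to
$u:=\ell^{-1/2}\le\infty$, and $\sum_jr_j\le\log u$.
\end{lemma}
\begin{proof}
The two recurrence relations give
\[
a_{n+1}(\cvp_{n+1}\vp_n-\vp_{n+1}\cvp_n)=2\sum_{j=0}^nr_j\vp_j\cvp_j ,
\]
which is nonnegative on $[1,\infty)$. This proves monotonicity in $n$, and the
limit of $u_n$ is given by \eqref{ellQ}. By \eqref{count},
\[
\log u_n(z)=\int_{-1}^1\frac{N_{J_n}(t)-N_{\cJ_n}(t)}{z-t}\,dt .
\]
The numerator is nonnegative and has integral $2\sum_{j<n}r_j$, whence the other
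two statements.
\end{proof}

\subsection{Three classical results}

Let $|E|$ denote the Lebesgue measure of $E$. For $f\in L^1(\mathbb{R})$ put
\[
f^*(x):=\sup_{\tau>0}\frac1{2\tau}\int_{x-\tau}^{x+\tau}|f(t)|\,dt,\qquad
\mathcal{C}f(x):=\lim_{y\downarrow0}\int\frac{f(t)\,dt}{x+iy-t}.
\]
The limit exists almost everywhere. The inequalities of Hardy and Littlewood and
of Kolmogorov (see \cite[Chapters I and III]{G81}) state that, for $\theta>0$
and an absolute constant $c_0$,
\begin{equation}\label{weak}
|\{f^*>\theta\}|\le\frac{3\|f\|_1}{\theta},\qquad
|\{|\mathcal{C}f|>\theta\}|\le\frac{c_0\|f\|_1}{\theta}.
\end{equation}

We also use Krein's theorem on the spectral shift function (see
\cite[Chapter 8]{Y92}). Let $A$ and $A'$ be self-adjoint with spectra in
$[-1,1]$, and let $A-A'$ be nonnegative and of trace class. Then there is a
function $\xi\ge0$ on $[-1,1]$ with $\int\xi=\tr(A-A')$ such that
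\begin{equation}\label{krein}
\det\big((z-A')(z-A)^{-1}\big)=\exp\int_{-1}^1\frac{\xi(t)}{z-t}\,dt,
\quad z\notin[-1,1].
\end{equation}

\section{Asymptotic results for $\rho_n(-\eta)/\rho_n(\eta)$}\label{ratio}

Let $K_n(x):=\sum_{j<n}\vp_j(x)\vp_j(1)$ and $k_n:=\rho_n(1)K_n$. Recall that
\begin{equation}\label{extr}
\rho_n(1)=\min\Big\{\int T^2d\psi:\ \deg T<n,\ T(1)=1\Big\}=\int k_n^2\,d\psi .
\end{equation}
The polynomials $k_n$ are orthogonal with respect to $(1-x)\psi(dx)$, so $k_n$
has $n-1$ simple zeros in $(-1,1)$. The same statements hold for $\cpsi$ and
$\ck_n$.

The usual way to compare Christoffel functions, due to Nevai \cite{N79} (see
also \cite{BLS10}), is to use the extremal polynomial of one measure as a trial
polynomial for the other. This does not work here, because away from $1$ the
measures $\psi$ and $\cpsi$ may be mutually singular or have different supports.
Our trial polynomial will instead take its zeros near $1$ from $k_n$ and its
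other zeros from $\ck_n$.

We first show that $k_n^2\psi$ concentrates at $1$ along a subsequence. The
argument is the standard proof of Cheeger's inequality (compare \cite{LS88}).

\begin{lemma}\label{cheeger}
Let $\delta_n:=p_{n-1}\pi_{n-1}/\sum_{j<n}\pi_j$. Then
$\liminf_{n\to\infty}\delta_n=0$, and
\[
\int(1-x)k_n^2\,d\psi=\delta_n\rho_n(1),\qquad
\int(1-x)\ck_n^2\,d\cpsi\le u^2\delta_n\rho_n(-1).
\]
\end{lemma}
\begin{proof}
By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
(x-1)K_n(x)=a_n\big(\vp_n(x)\vp_{n-1}(1)-\vp_{n-1}(x)\vp_n(1)\big).
\end{equation}
Multiplying by $K_n$ and integrating gives
\[
\int(1-x)K_n^2\,d\psi=a_n\vp_n(1)\vp_{n-1}(1)=p_{n-1}\pi_{n-1},
\]
which is the stated identity. For $\cpsi$ the corresponding integral is
$u_nu_{n-1}p_{n-1}\pi_{n-1}$, and the inequality follows since
$\rho_n(-1)\le\rho_n(1)$.

If $\liminf\delta_n>0$, then $\delta:=\inf\delta_n>0$. For a finitely supported
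real sequence $f$ put $\|f\|^2:=\sum\pi_jf_j^2$ and
$\mathcal{E}(f):=\sum p_j\pi_j(f_j-f_{j+1})^2$. Since
$f_j^2\le\sum_{n\ge j}|f_n^2-f_{n+1}^2|$ and
$\sum p_n\pi_n(f_n+f_{n+1})^2\le2\|f\|^2$, we have
\[
\delta\|f\|^2\le\sum_np_n\pi_n|f_n^2-f_{n+1}^2|\le\sqrt{2\mathcal{E}(f)}\,\|f\| .
\]
But $\mathcal{E}(f)$ is the quadratic form of $I-J$ at the vector
$(\sqrt{\pi_j}f_j)$. So $J\le(1-\delta^2/2)I$, contrary to $\eta=1$.
\end{proof}

Next we compare the zeros of $k_n$ and $\ck_n$. Let
$\xi_n:=N_{k_n}-N_{\ck_n}$, an integer-valued step function supported in
$(-1,1)$.

\begin{lemma}\label{zeros}
Let $\ell>0$. Then $Z:=\sup_n\|\xi_n\|_1<\infty$ and
\begin{equation}\label{xin}
\int\frac{\xi_n(t)}{z-t}\,dt\le\log u,\quad z\ge1 .
\end{equation}
Moreover, every infinite set of indices has an infinite subset $S$ such that
\begin{equation}\label{small}
\limsup_{n\to\infty,\ n\in S}\ \int_{1-h}^1|\xi_n(t)|\,dt=o(h)
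\quad\mbox{as }h\downarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $E:=\diag(0,\dots,0,1)$, of order $n$, and
\[
A:=J_n+p_{n-1}E,\quad A':=\cJ_n+p_{n-1}E,\quad
\check A:=\cJ_n+p_{n-1}\frac{u_n}{u_{n-1}}E .
\]
For every $b$ the polynomial $\det(x-J_n-bE)$ is a multiple of
$a_n\vp_n-b\vp_{n-1}$, and $a_n\vp_n(1)/\vp_{n-1}(1)=p_{n-1}$. By \eqref{CD} the
eigenvalues of $A$ are therefore $1$ and the zeros of $k_n$. Similarly, those of
$\check A$ are $1$ and the zeros of $\ck_n$. So $\xi_n=N_A-N_{\check A}$. Since
$A'\le A$ and $A'\le\check A$, the negative part $\xi_n^-$ is at most
$N_{\check A}-N_{A'}$. Lemma \ref{un} now gives
\begin{equation}\label{neg}
\int\xi_n^-\le\frac{u_n}{u_{n-1}}-1\to0,\qquad
\int\xi_n=\tr(A-\check A)\le2\log u ,
\end{equation}
so that $Z<\infty$.

For $z\ge1$ and $j<n$ we have
$\cvp_j(z)\cvp_j(1)\le u_{n-1}^2\vp_j(z)\vp_j(1)$, again by Lemma \ref{un}. The
leading coefficients of $\check K_n$ and $K_n$ have ratio $u_{n-1}$. Hence, by
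\eqref{count},
\[
\exp\int\frac{\xi_n(t)}{z-t}\,dt=\frac{\check K_n(z)}{u_{n-1}K_n(z)}\le u_{n-1}\le u .
\]

Finally, choose $S$ so that the measures $|\xi_n(t)|\,dt$, $n\in S$, converge
weakly to a measure $\sigma$ on $[-1,1]$. By \eqref{xin} and \eqref{neg},
$\int(z-t)^{-1}\sigma(dt)\le\log u$ for $z>1$. Letting $z\downarrow1$ we find
that $\sigma(\{1\})=0$ and $\int(1-t)^{-1}\sigma(dt)<\infty$. Thus
$\sigma([1-h,1])=o(h)$, which implies \eqref{small}.
\end{proof}

\begin{theorem}\label{compare}
Let $c\ge0$. If $\cpsi\le c\,\psi$, as measures, on $[b,1]$ for some $b<1$, then
$\ell\le c$.
\end{theorem}
\begin{proof}
We may assume $\ell>0$. By Lemmas \ref{cheeger} and \ref{zeros} there are an
infinite set $S$, along which $\delta_n\to0$, and an $h\in(0,1/4)$ with
$1-4h>b$, such that
\[
\int_{1-4h}^1|\xi_n(t)|\,dt\le\frac h{48},\quad n\in S .
\]
The constants $c_1,c_2,c_3$ below depend only on $h$, $Z$ and $u$.

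Fix $n\in S$. Let $G$ be the set of those $s\in[1-3h,1-2h]$ for which
$k_n(s)\ck_n(s)\ne0$ and
\begin{equation}\label{good}
\Phi_s(\tau):=\int_{s-\tau}^{s+\tau}|\xi_n(t)|\,dt\le\frac\tau4,\quad 0<\tau\le h .
\end{equation}
The first inequality in \eqref{weak}, with $f=\xi_n1_{[1-4h,1]}$ and
$\theta=1/8$, shows that $|G|\ge h/2$.

Let $s\in G$. Near $s$ the function $\xi_n$ is a constant integer, which must be
zero by \eqref{good}. So $k_n$ and $\ck_n$ have equally many zeros above $s$.
Let $T_s$ be the polynomial with $T_s(1)=1$ whose zeros are those of $k_n$ above
$s$ and those of $\ck_n$ below $s$. It has degree $n-1$, and $N_{T_s}$ equals
$N_{k_n}$ above $s$ and $N_{\ck_n}$ below $s$. Applying \eqref{count} at $x$ and
at $1$ we obtain
\begin{align}
T_s(x)&=k_n(x)\exp\int_{-1}^s\xi_n(t)\Big(\frac1{x-t}-\frac1{1-t}\Big)dt,
\quad x>s,\label{right}\\
T_s(x)&=\ck_n(x)\exp\int_s^1\xi_n(t)\Big(\frac1{1-t}-\frac1{x-t}\Big)dt,
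\quad x<s.\label{left}
\end{align}

We bound the exponents from above. For the terms with $1/(1-t)$ we have, using
\eqref{xin} with $z=1$ in the second inequality,
\[
\Big|\int_{-1}^s\frac{\xi_n(t)}{1-t}\,dt\Big|\le\frac Zh,\qquad
\int_s^1\frac{\xi_n(t)}{1-t}\,dt\le\log u+\frac Zh .
\]
In both formulas $s$ separates $x$ from $t$, so $|x-t|=d+|t-s|$ with $d:=|x-s|$.
Integration by parts and \eqref{good} give
\[
\int\frac{|\xi_n(t)|}{d+|t-s|}\,dt\le\frac Zh+\int_0^h\frac{\Phi_s'(\tau)}{d+\tau}\,d\tau
\le\frac Zh+\frac14\log\Big(1+\frac hd\Big).
\]
Consequently
\begin{equation}\label{rough}
T_s^2(x)\le c_1\Big(1+\frac h{|x-s|}\Big)^{1/2}\times
\begin{cases}k_n^2(x),&x>s,\\ \ck_n^2(x),&x<s.\end{cases}
\end{equation}
For $1-h\le x\le1$ the exponent in \eqref{right} is at most $Z(1-x)/h^2$, so
that
\begin{equation}\label{fine}
T_s^2(x)\le\big(1+c_2(1-x)\big)k_n^2(x),\quad 1-h\le x\le1 .
\end{equation}

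The singularity in \eqref{rough} is integrable in $s$, and we remove it by
averaging. Put $U(x):=|G|^{-1}\int_GT_s^2(x)\,ds$. Using \eqref{fine} for
$x\ge1-h$, and \eqref{rough} together with $1-x>h$ for the other $x$, we get
\[
U(x)\le\big(1+c_3(1-x)\big)k_n^2(x)1_{[1-3h,1]}(x)+c_3(1-x)\ck_n^2(x)
\]
for every $x\in[-1,1]$. Each $T_s$ is admissible in the problem \eqref{extr} for
$\cpsi$. So the hypothesis and Lemma \ref{cheeger} yield
\[
\rho_n(-1)\le\int U\,d\cpsi\le c\,(1+c_3\delta_n)\rho_n(1)+c_3u^2\delta_n\rho_n(-1).
\]
Divide by $\rho_n(1)$ and let $n\to\infty$ in $S$.
\end{proof}

The case $c=0$ is \cite[Theorem 6]{DS19}.

\section{Asymptotic results for $\Psi'(-x)/\Psi'(x)$}\label{dens}

Throughout this section $\ell>0$. Then $R$ is of trace class by Lemma \ref{un},
and \eqref{krein} gives
\[
D(z):=\det\big((z-\cJ)(z-J)^{-1}\big)=\exp\int_{-1}^1\frac{\xi(t)}{z-t}\,dt
\]
with $\xi\ge0$ integrable. For real $x$, the symbol $D(x)$ and its analogues
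denote boundary values from the upper half-plane. These are finite and nonzero
almost everywhere. For perturbations of the free Jacobi matrix, the link between
such a determinant and the spectral density is well known (see Killip and Simon
\cite{KS03}). We need it for general $J$.

\begin{lemma}\label{det}
We have $\int_{-1}^1\xi(t)(1-t)^{-1}dt=\log u$, and
$\Psi'(-x)=|D(x)|^{-2}\Psi'(x)$ for almost every $x$.
\end{lemma}
\begin{proof}
For $z>1$ the matrices $(z-J_n)^{-1}$, extended by zeros, are self-adjoint and
converge strongly to $(z-J)^{-1}$. After multiplication by $R$ they converge in
trace norm. Hence $u_n(z)=\det(I+2R(z-J_n)^{-1})\to D(z)$, and Lemma \ref{un}
gives $u_n(z)\le D(z)\le u$. Letting $z\downarrow1$ and then $n\to\infty$ proves
the first statement.

Let $J^{(N)}:=J-2\diag(r_0,\dots,r_{N-1},0,\dots)$, so that
$\cJ\le J^{(N)}\le J$. Let $\psi_N$ be its orthogonality measure, and put
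\[
m_N(z):=\int\frac{\psi_N(dt)}{z-t},\qquad
D_N(z):=\det\big((z-J^{(N)})(z-J)^{-1}\big).
\]
Fix $N$, write $\gamma:=2r_N$, let $\vp$ be the orthonormal polynomial of degree
$N$ for $\psi_N$, and let $\omega$ be the real polynomial
$\omega(z):=\int(\vp(z)-\vp(t))(z-t)^{-1}\psi_N(dt)$. The entries $(0,N)$ and
$(N,N)$ of $(z-J^{(N)})^{-1}$ are $\vp m_N-\omega$ and $\vp\,(\vp m_N-\omega)$.
As $J^{(N+1)}-J^{(N)}$ has rank at most one, we have
$D_{N+1}/D_N=1+\gamma\vp\,(\vp m_N-\omega)$ and
\[
m_{N+1}=m_N-\frac{\gamma(\vp m_N-\omega)^2}{1+\gamma\vp\,(\vp m_N-\omega)}
=\frac{(1+\gamma\vp\omega)m_N-\gamma\omega^2}{\gamma\vp^2m_N+1-\gamma\vp\omega}.
\]
On the real axis this is a M\"obius transformation with real coefficients and
determinant one. So
$\operatorname{Im}m_{N+1}=|D_{N+1}/D_N|^{-2}\operatorname{Im}m_N$ almost
everywhere. By induction, the absolutely continuous part of $\psi_N$ has density
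$|D_N|^{-2}\Psi'$.

Apply \eqref{krein} to $J^{(N)}$ and $\cJ$. It shows that
$D/D_N=\exp\mathcal{C}f_N$ on the real axis, where
$\|f_N\|_1=2\sum_{j\ge N}r_j\to0$. By \eqref{weak}, a subsequence of $D_N$ tends
to $D$ almost everywhere. Since $\psi_N\to\cpsi$ weakly, Fatou's lemma gives
$\int f\,d\cpsi\ge\int f|D|^{-2}\Psi'\,dx$ for all continuous $f\ge0$. Therefore
\begin{equation}\label{half}
\Psi'(-x)\ge|D(x)|^{-2}\Psi'(x)\quad\mbox{almost everywhere}.
\end{equation}
Conjugation by $\diag(1,-1,1,\dots)$ takes $J$ to $-\cJ$ and $\cJ$ to $-J$, so
$D(-z)=1/D(z)$. As $D(\bar z)=\overline{D(z)}$, it follows that
$|D(-x)|=1/|D(x)|$. Replacing $x$ by $-x$ in \eqref{half} thus gives the reverse
inequality.
\end{proof}

We call a measurable set $B\subset(0,1)$ {\em thin} if
$\int_B(1-x)^{-1}dx<\infty$.

\begin{theorem}\label{thin}
If $\ell>0$, there is a thin set $B$ such that
\[
\Psi'(-x)=(\ell+o(1))\,\Psi'(x)\quad\mbox{as }x\uparrow1,\ x\notin B .
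\]
\end{theorem}
\begin{proof}
By Lemma \ref{det} the function $f(t):=\xi(t)/(1-t)$ is integrable, and
\[
\log|D(x)|-\log u=(1-x)\operatorname{Re}\mathcal{C}f(x)
\quad\mbox{almost everywhere}.
\]
Since $u^{-2}=\ell$ and null sets are thin, it suffices to show that
$(1-x)\mathcal{C}f(x)\to0$ outside a thin set.

Let $I_k:=\{x:2^{-k-1}<1-x\le2^{-k}\}$, and for $k\ge1$ let $f_k$ be the
restriction of $f$ to $I_{k-1}\cup I_k\cup I_{k+1}$. If $x\in I_k$ and $t$ lies
outside this union, then $|x-t|\ge\frac12\max\{1-x,1-t\}$. Hence
\[
(1-x)|\mathcal{C}(f-f_k)(x)|\le2\int_{-1}^1f(t)\min\Big\{1,\frac{1-x}{1-t}\Big\}dt,
\quad x\in I_k,
\]
and the right-hand side tends to zero as $x\uparrow1$, by dominated convergence.

Because $\sum\|f_k\|_1<\infty$, there are positive numbers $\theta_k\to0$ with
$\sum\|f_k\|_1/\theta_k<\infty$. Put
$B_k:=\{x\in I_k:|\mathcal{C}f_k(x)|>2^k\theta_k\}$. By \eqref{weak},
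\[
\int_{B_k}\frac{dx}{1-x}\le2^{k+1}|B_k|\le\frac{2c_0\|f_k\|_1}{\theta_k},
\]
so $\bigcup B_k$ is thin. On $I_k\setminus B_k$ we have
$(1-x)|\mathcal{C}f_k(x)|\le\theta_k$, which completes the proof.
\end{proof}

\section{Asymptotic results for $C_n(\psi)$}\label{mom}

Theorem \ref{thin} bounds $C_n(\psi)$ and $M(x)$ from below, provided $\psi$
does not concentrate on the exceptional set. This can be ensured by conditions
at the right endpoint only. We say that $\Psi'$ is {\em comparable} to a
positive function $v$ on $[b,1)$ if $v/\Lambda\le\Psi'\le\Lambda v$ almost
everywhere on that interval, for some constant $\Lambda$.

\begin{theorem}\label{onesided}
Let $\psi$ be absolutely continuous on $[b,1]$, where $0<b<1$.\\
$(i)$ If $(1-x)\Psi'(x)\le\Lambda\psi([x,1])$ almost everywhere on $[b,1)$ for
some constant $\Lambda$, then
$\lim_{n\to\infty}C_n(\psi)=\liminf_{x\uparrow1}M(x)=\ell$.\\
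$(ii)$ If $\Psi'$ is comparable to a log-concave function, then
$\limsup_{n\to\infty}C_n(\psi)=\ell$.\\
$(iii)$ If $\Psi'$ is comparable to a monotone function, then
$\limsup_{x\uparrow1}M(x)\ge\ell$.
\end{theorem}
\begin{proof}
By \eqref{chain} we may assume $\ell>0$, and only lower bounds are needed. Let
$0<\eps<\ell$. Theorem \ref{thin} provides an $h\in(0,1-b)$ and a set
$B\subset[1-h,1)$ such that
\begin{equation}\label{Bprop}
\int_B\frac{dx}{1-x}\le\frac\eps{48},\qquad
\Psi'(-x)\ge(\ell-\eps)\Psi'(x)\ \mbox{ on }[1-h,1)\setminus B .
\end{equation}
In particular $\cpsi\ge(\ell-\eps)\psi$ on $[1-h,1]\setminus B$.

In case $(i)$ we have, for $y\in[1-h,1)$,
\[
\psi(B\cap[y,1])\le\Lambda\psi([y,1])\int_B\frac{dx}{1-x}\le\Lambda\eps\,\psi([y,1]).
\]
So $M(y)\ge(\ell-\eps)(1-\Lambda\eps)$. Hence $\liminf M\ge\ell$, and
\eqref{chain} gives $(i)$.

For the other cases we first select suitable points. By \eqref{Bprop},
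$|B\cap[1-\tau,1]|\le\eps\tau/48$ for all $\tau>0$. Given a small $\tau$, the
maximal function of the indicator of $B\cap[1-4\tau,1]$ therefore exceeds $\eps$
on a set of measure at most $\tau/4$. Take $y\in[1-2\tau,1-\tau]$ outside this
set. Then
\[
|B\cap[y-s,y+s]|\le2\eps s,\quad s>0 .
\]
For $s\le2\tau$ this holds by the choice of $y$, and for $s>2\tau$ because
$y-s\ge1-2s$. It follows that $|B\cap I|\le2\eps|I|$ for every interval $I$
containing $y$. Integrating over level sets, we get
\begin{equation}\label{unimodal}
\int_Bf(x)\,dx\le2\eps\int f(x)\,dx
\end{equation}
for every unimodal $f\ge0$ with its maximum at $y$. Such points $y$ exist
arbitrarily close to $1$.

Let $v$ be the comparison function in $(iii)$. If $v$ is nondecreasing, $(i)$
applies. If it is nonincreasing, then \eqref{unimodal} with $f=v1_{[y,1)}$ gives
$\psi(B\cap[y,1])\le2\Lambda^2\eps\,\psi([y,1])$. Thus
$M(y)\ge(\ell-\eps)(1-2\Lambda^2\eps)$ at the selected points, which proves
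$(iii)$.

Finally, let $v$ be log-concave, and put $t(y):=-y\,(\log v)'(y+)$. If the
derivative of $\log v$ is bounded below, then $v$ lies between two positive
constants near $1$, and $(i)$ applies. Otherwise $t(y)\to\infty$ as
$y\uparrow1$. For a selected point $y$ with $t(y)>0$, the function
$f(x)=x^{t(y)}v(x)1_{[b,1)}(x)$ is log-concave and has its maximum at $y$. With
$n:=\lceil t(y)\rceil$ we have $bx^{t(y)}\le x^n\le x^{t(y)}$ on $[b,1]$, so
\eqref{unimodal} gives
\[
\int_Bx^n\psi(dx)\le\frac{2\Lambda^2\eps}{b}\int_{(0,1]}x^n\psi(dx).
\]
The share of $(0,1-h)$ in the last integral tends to zero as $n\to\infty$, since
$1\in\supp(\psi)$. Hence
$\limsup C_n(\psi)\ge(\ell-\eps)(1-2\Lambda^2\eps/b)$, and $(ii)$ follows.
\end{proof}

\section{Counterexamples}\label{ex}

A discrete measure with very rapidly decreasing masses has orthogonal
polynomials whose zeros lie close to its heaviest mass points. This is a
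familiar source of examples (see, for instance, \cite{ST92}). To obtain a random
walk measure in this way we take the mass points in suitably balanced pairs.

Consider a list of pairs $(x_k,y_k)$, $k\ge1$, with $0<y_k<x_k<1$ and
$\sup x_k=1$, in which the $x_k$ are distinct and the $y_k$ are distinct. Put
\[
W_k(x):=\prod_{i<k}(x-x_i)(x+y_i),\qquad
\kappa_k:=\frac{W_k^2(x_k)}{W_k^2(-y_k)},
\]
and let $\nu_k$ be the probability measure on $\{x_k,-y_k\}$ with
$\nu_k(\{-y_k\})=\kappa_k\nu_k(\{x_k\})$.

\begin{lemma}\label{pairs}
There are numbers $\tau_k\in(0,\frac12]$, depending on the list, with the
following property. Every probability measure $\psi=\sum t_k\nu_k$ with
$0<t_{k+1}\le\tau_kt_k$ for all $k$ is a random walk measure with $\eta=1$, with
$r_j>0$ for all $j$, and with
\begin{equation}\label{prod}
\ell=\prod_{k=1}^\infty\Big(\frac{(1-x_k)(1+y_k)}{(1+x_k)(1-y_k)}\Big)^2 .
\end{equation}
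\end{lemma}
\begin{proof}
Fix $k$ and put $b:=(x_k-y_k)/2>0$. Consider measures $\mu=\sum s_i\nu_i$ with
positive coefficients satisfying
\begin{equation}\label{class}
s_i\ge1/\theta\ \ (i<k),\qquad s_k=1,\qquad\sum_{i>k}s_i\le\theta .
\end{equation}
We claim that their monic orthogonal polynomials $P_n$ satisfy
\begin{equation}\label{lim}
P_{2k-2}\to W_k,\qquad P_{2k-1}\to(x-b)W_k,\qquad P_{2k}\to W_{k+1}
\end{equation}
along any sequence of such measures with $\theta\to0$.

Let $n$ be one of the three degrees and $T$ the proposed limit. Since $W_k$
divides $T$, the minimum property of $P_n$ gives
\begin{equation}\label{min}
\frac1\theta\sum_{i<k}\int P_n^2\,d\nu_i+\int P_n^2\,d\nu_k
\le\int T^2d\mu\le\int T^2d\nu_k+O(\theta).
\end{equation}
So $P_n$ tends to zero at the $2k-2$ zeros of $W_k$ and stays bounded at $x_k$
and $-y_k$. Its coefficients are therefore bounded. Every limit point is a monic
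multiple $T_1$ of $W_k$, of degree $n$, with
$\int T_1^2d\nu_k\le\int T^2d\nu_k$. But $W_k^2\nu_k$ has equal masses at $x_k$
and $-y_k$, so in each of the three cases $T$ is the unique minimizer of this
integral. This proves \eqref{lim}.

The diagonal entry $r_n$ of the Jacobi matrix is the sum of the zeros of
$P_{n+1}$ minus that of $P_n$. By \eqref{lim}, both $r_{2k-2}$ and $r_{2k-1}$
tend to $b$. Hence there is a $\theta_k\in(0,1)$ such that \eqref{class} with
$\theta=\theta_k$ implies
\[
r_{2k-2}>0,\qquad r_{2k-1}>0,\qquad
\Big|\frac{P_{2k}^2(1)}{P_{2k}^2(-1)}-\frac{W_{k+1}^2(1)}{W_{k+1}^2(-1)}\Big|\le\frac1k .
\]
Let $\tau_k:=\frac12\min\{\theta_k,\theta_{k+1}\}$. If $\psi$ is as in the
statement, then for every $k$ the measure $\psi/t_k$ satisfies \eqref{class}
with $\theta=\theta_k$. So $\psi$ is a random walk measure, and \eqref{prod}
follows from \eqref{ellQ}.
\end{proof}

\begin{theorem}\label{counter}
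For every $\eps\in(0,1)$ there are random walk measures $\psi_1$ and $\psi_2$,
with $\eta=1$ and all $r_j>0$, which coincide in a neighbourhood of $\{-1,1\}$
and satisfy
\[
\lim_{x\uparrow1}M(x)=0,\qquad \ell(\psi_1)>1-\eps,\qquad \ell(\psi_2)=0 .
\]
\end{theorem}
\begin{proof}
For $m\ge m_0\ge8$ let
\[
z_m:=1-\frac1{\log m},\qquad h_m:=z_{m+1}-z_m,\qquad
d_m:=\frac{2^{-m}h_m}{\sqrt{\log m}} .
\]
The numbers $h_m$ decrease, so $d_{m+1}\le d_m/2$. Let group $m$ consist of the
$2^m$ pairs $(x,x-d_m)$ with $x=z_m+j2^{-m}h_m$, $1\le j\le2^m$. Listing all
pairs in increasing order, we have $\frac12<y_1<x_1<y_2<x_2<\cdots$ and
$x_k\to1$. Since $h_m/(1-z_{m+1})\le1/(m\log m)$,
\[
\sum_k\log\frac{(1+x_k)(1-y_k)}{(1-x_k)(1+y_k)}
\le2\sum_k\frac{x_k-y_k}{1-x_k}\le\sum_{m\ge m_0}\frac2{m(\log m)^{3/2}} .
\]
We fix $m_0$ so large that the product \eqref{prod} exceeds $1-\eps$.

We next show that $\kappa_k\to0$. We have
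\[
\kappa_k^{-1/2}=\prod_{i<k}\frac{y_k-y_i}{x_k-x_i}\cdot\frac{y_k+x_i}{x_k+y_i}.
\]
Let pair $k$ belong to group $m$ and pair $i$ to group $l\le m$. The second
fraction is at least $1$, because $d_l\ge d_m$. The first equals
$1+(d_l-d_m)/(x_k-x_i)$. For $l<m$ we have $d_l-d_m\ge d_l/2$ and
$x_k-x_i\le(m+1-l)h_l$. Hence
\[
\kappa_k^{-1/2}\ge\sum_{l=m_0}^{m-1}\frac{2^ld_l}{2(m+1-l)h_l}
\ge\frac1{2\sqrt{\log m}}\sum_{l=m_0}^{m-1}\frac1{m+1-l}\to\infty .
\]
Since $y_k<x_k$, every probability measure $\sum t_k\nu_k$ with positive
coefficients now satisfies
\[
M(x)\le\sup\{\kappa_k:y_k\ge x\}\to0\quad\mbox{as }x\uparrow1 .
\]

We form a second list by inserting, for $k=2,3,\dots$ in turn, finitely many
pairs from $\Delta:=\{(x,y):0<y<x<\frac12\}$ immediately before $(x_k,y_k)$. A
pair $(x,y)$ inserted anywhere before $(x_k,y_k)$ multiplies $\kappa_k^{1/2}$ by
\[
F_k(x,y):=\frac{(x_k-x)(x_k+y)}{(y_k+x)(y_k-y)} .
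\]
This function exceeds $1$ near $(0,0)$ and is less than $1$ near $(\frac12,0)$.
So the values of $\log F_k$ on $\Delta$ fill a neighbourhood of zero, and every
real number is a finite sum of them. Moreover,
$\partial_xF_k<0<\partial_yF_k$, so every nonempty level set contains an arc on
which both coordinates increase strictly. A value of $F_k$ can thus always be
attained by a pair whose coordinates have not been used before.

At stage $k$ we first insert a new pair with $x-y>\frac14$. We then insert
finitely many further new pairs such that the product of $F_k$ over all pairs
inserted so far equals $1$. In the resulting list the original pairs have the
same $\kappa_k$, and hence the same $\nu_k$, as before. But the product
\eqref{prod} is now zero, because infinitely many pairs have $x-y>\frac14$.

It remains to choose the masses. Give the first pair the provisional mass
$\frac12$. Then go through the second list, giving each pair a positive mass so
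small that the conditions of Lemma \ref{pairs} hold for that list and, if the
pair is an original one, also for the first list. In either list the pairs after
the first have total mass at most $\frac12$. Now increase the first mass,
separately for the two lists, to obtain probability measures $\psi_1$ and
$\psi_2$. The conditions of the lemma are preserved, and the two measures agree
outside $[-x_1,x_1]$.
\end{proof}

\section{Results}\label{res}

We return to general $\eta$ and collect our conclusions.

\begin{theorem}\label{main}
Let $\mathcal{X}$ be a birth-death process with random walk measure $\psi$, and
let $0<b<\eta$.\\
$(i)$ If $\cpsi(dx)=g(x)\psi(dx)$ on $[b,\eta]$, with $g$ continuous at $\eta$,
then
\[
\lim_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}=g(\eta).
\]
$(ii)$ If $\psi$ is absolutely continuous on $[b,\eta]$ and
$(\eta-x)\Psi'(x)/\psi([x,\eta])$ is essentially bounded there, then
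\[
\lim_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)} .
\]
$(iii)$ If $\psi$ is absolutely continuous on $[b,\eta]$ and $\Psi'$ is
comparable to a log-concave function on $[b,\eta)$, then
\[
\limsup_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)} .
\]
$(iv)$ If $\psi$ is absolutely continuous on $[b,\eta]$, $\Psi'$ is comparable
to a monotone function on $[b,\eta)$, and $M(x)$ has a limit as
$x\uparrow\eta$, then
\[
\lim_{n\to\infty}C_n(\psi)=\lim_{n\to\infty}\frac{\rho_n(-\eta)}{\rho_n(\eta)}
=\lim_{x\uparrow\eta}M(x).
\]
Existence of the last limit alone does not imply this conclusion.
\end{theorem}
\begin{proof}
In case $(i)$ we have $M(x)\to g(\eta)$. By \eqref{chain}, $C_n(\psi)$ tends to
$g(\eta)$ and $g(\eta)\le\ell$. Theorem \ref{compare} gives $\ell\le c$ for every
$c>g(\eta)$. Statements $(ii)$ to $(iv)$ follow from Theorem \ref{onesided} and
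\eqref{chain}. The final assertion is shown by the measure $\psi_1$ of Theorem
\ref{counter}.
\end{proof}

In the setting of \cite[Theorem 8$(iii)$]{DS19} the measure is absolutely
continuous with density \eqref{power}. Statement $(ii)$ then gives \eqref{conj},
using only that $\Psi'$ is comparable to $(\eta-x)^\alpha$ near $\eta$. The
values of the limit found there are recovered from $(i)$, since
\[
g(x)=\frac{\Psi'(-x)}{\Psi'(x)}
=\Big(\frac{\eta-x}{\eta+x}\Big)^{\beta-\alpha}\frac{w(-x)}{w(x)}
\]
tends to $0$ if $\alpha<\beta$ and to $w(-\eta+)/w(\eta-)$ if $\alpha=\beta$.

By \cite[Lemma 3]{DS19}, $\ell=0$ is equivalent to divergence of the series
below. With the two criteria recalled in the Introduction we obtain the
following.

\begin{corollary}
Under the hypotheses of any one of the statements $(i)$ to $(iv)$, the following
are equivalent: $\mathcal{X}$ has the strong ratio limit property; the
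normalized version of $\mathcal{X}$ is asymptotically aperiodic; and
\[
\sum_{j=0}^\infty\frac1{p_j\pi_jQ_j(\eta)Q_{j+1}(\eta)}
\sum_{k=0}^jr_k\pi_kQ_k^2(\eta)=\infty .
\]
\end{corollary}

Some hypothesis is indispensable. Both normalized processes of Theorem
\ref{counter} have the strong ratio limit property, and their return
probabilities $P_{00}(n)$ differ by at most $2x_1^n$, with $x_1<1$. Yet only the
second is asymptotically aperiodic.

\begin{corollary}
No condition that depends only on the restriction of $\psi$ to arbitrarily small
neighbourhoods of $\pm1$ characterizes asymptotic aperiodicity among all
normalized birth-death processes.
\end{corollary}

\section{Concluding remarks}\label{conc}

Theorem \ref{main} covers measures with $0<\ell<1$ that vanish to infinite order
at $\eta$. For example, let $\psi_0$ have density proportional to
$\exp(-(1-x^2)^{-\gamma})$ on $(-1,1)$, with any $\gamma>0$. The function
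$m(z):=\int(z-t)^{-1}\psi_0(dt)$ is bounded and continuous on the closed upper
half-plane. Replace the first diagonal entry of the Jacobi matrix by a number
$r>0$ with $r\sup|m|<1$. The result is the random walk measure
$|1-rm|^{-2}\psi_0$. It satisfies the hypotheses of $(i)$ and $(iii)$, and
$\ell=(1-rm(1))^2/(1+rm(1))^2$.

Killing, that is, $p_j+q_j+r_j\le1$, requires no separate treatment. The
orthogonality measure is still supported in $[-1,1]$, and its Jacobi matrix has
a nonnegative diagonal. It is therefore the random walk measure of a process
without killing, and Theorem \ref{main} applies to it as it stands.

Two points are not settled here. In statement $(iii)$ we do not claim that
$C_n(\psi)$ converges. And the measures of Theorem \ref{counter} are discrete,
so they leave open whether convergence of $M(x)$ identifies $\ell$ for all
measures with a positive density.

\end{document}
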